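\documentclass[12pt]{amsart}
\usepackage{a4,url,amssymb,amsmath,amsfonts}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\st}{\ \mid\ }
\newcommand{\N}{\ensuremath{\mathbb{N}}}
\newcommand{\one}{\mathbf{1}}

\title[A short proof of Mayr's theorem]{A short proof of Mayr's theorem on solvable, nilpotent and supernilpotent semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Term condition commutators extend solvability and nilpotence from groups to all algebras and give rise to a third notion, supernilpotence. Mayr determined when a semigroup with a completely simple ideal $K$ has these properties: some power of the semigroup has to lie in $K$, and the subgroups of $K$ have to be solvable in the first case and nilpotent in the others.

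We give a short proof of this theorem. It starts from the definition of the commutator and uses only Rees's theorem and elementary group theory. It also improves the bounds on the nilpotence and supernilpotence class.
\end{abstract}

\section{Introduction} \label{sec:i}

The term condition turns the commutator of normal subgroups into an operation on the congruences of any algebra; see Freese and McKenzie~\cite{FM}. Bulatov~\cite{Bu} defined commutators of higher arity, and Aichinger and Mudrinski~\cite{AM} used them to study supernilpotence. For groups this is the same as nilpotence, whereas in general a supernilpotent algebra need not even be solvable~\cite{MM}.

Abelian semigroups were described by Warne~\cite{Wa}. Radovi\'c and Mudrinski studied solvability, nilpotence and supernilpotence for semigroups with zero~\cite{RM:zero}, for completely simple semigroups~\cite{RM:cs} and for orthodox semigroups~\cite{RM:orth}. The results on semigroups with zero were recently carried over in part to other algebras with zero~\cite{DM}. Mayr~\cite{Ma} characterized all three properties for semigroups with a completely simple ideal, a class that contains every finite semigroup.

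In this note we give a new proof of Mayr's characterization (Theorem~\ref{thm:main}). The original proof, the only one we know of, relies on the commutator computations in~\cite{RM:zero,RM:cs} and on the equivalence of nilpotence and supernilpotence for groups. It also needs separate arguments for extensions of rectangular bands and a normal form obtained by commutator collection. None of these is used here.

\subsection{Definitions}
Let $\N:=\{0,1,\dots\}$, let $[k]:=\{1,\dots,k\}$, and let $\one$ denote a tuple all of whose entries are $1$. For a semigroup $S$ and $m\geq 1$, the set of products of $m$ elements of $S$ is denoted by $S^m$. We write $0$ and $1$ for the least and the greatest congruence of $S$.

Let $k\geq 1$ and let $\alpha_1,\dots,\alpha_k$ be congruences of $S$. For $i\in[k]$, an \emph{$i$-generator} is a function
\[ \{0,1\}^k\to S,\ x\mapsto a_{x_i}, \quad\text{where } (a_0,a_1)\in\alpha_i. \]
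These functions, for all $i\in[k]$, generate a semigroup $M(\alpha_1,\dots,\alpha_k)$ under pointwise multiplication. It contains the constant functions, which we identify with the elements of $S$.

A function $f$ on $\{0,1\}^k$ satisfies the \emph{term condition} modulo an equivalence relation $\theta$ on its codomain if
\begin{equation} \label{eq:tc}
\bigl( f(y,0)\ \theta\ f(y,1) \text{ for all } y\in\{0,1\}^{k-1}\setminus\{\one\} \bigr)\ \Rightarrow\ f(\one,0)\ \theta\ f(\one,1).
\end{equation}
The \emph{commutator} $[\alpha_1,\dots,\alpha_k]$ is the least congruence modulo which all functions in $M(\alpha_1,\dots,\alpha_k)$ satisfy~\eqref{eq:tc}. It is clearly monotone in every argument. Put $[1]^0:=(1]^1:=[1)^1:=1$ and
\[ [1]^{d+1}:=[[1]^d,[1]^d],\qquad (1]^{k+1}:=[1,(1]^k],\qquad [1)^{k+1}:=[[1)^k,1], \]
and write $[1,\dots,1]_k$ for the commutator with $k$ arguments $1$. For $d\in\N$ we call $S$
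\begin{itemize}
\item \emph{$d$-solvable} if $[1]^d=0$;
\item \emph{left $d$-nilpotent} if $(1]^{d+1}=0$;
\item \emph{right $d$-nilpotent} if $[1)^{d+1}=0$;
\item \emph{$d$-supernilpotent} if $[1,\dots,1]_{d+1}=0$.
\end{itemize}
We drop $d$ to say that the condition holds for some $d$. These are the definitions of~\cite{Ma}, with matrices written as functions.

For a group $G$ all notions have their classical meaning. The derived series is $G=G^{(0)}\geq G^{(1)}\geq\dots$, the lower central series is $G=\gamma_1G\geq\gamma_2G\geq\dots$, and $G$ is $n$-solvable if $G^{(n)}$ is trivial and $n$-nilpotent if $\gamma_{n+1}G$ is trivial. Commutators $[g_1,\dots,g_k]$ of group elements are left normed.

\subsection{Results}
A semigroup $S$ with an ideal $K$ is called a \emph{nilpotent extension} of $K$ if $S^m\subseteq K$ for some $m\geq1$.

\begin{thm}[Mayr {\cite[Theorem 1.3]{Ma}}] \label{thm:main}
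The following hold for every semigroup $S$ that has a completely simple ideal $K$.
\begin{enumerate}
\item $S$ is solvable iff it is a nilpotent extension of $K$ and every subgroup of $K$ is solvable.
\item Each of the properties left nilpotent, right nilpotent and supernilpotent holds for $S$ iff $S$ is a nilpotent extension of $K$ and every subgroup of $K$ is nilpotent.
\end{enumerate}
\end{thm}

The proof is in Section~\ref{sec:main}. One lower bound for commutators of any arity gives all forward implications (Lemma~\ref{lem:lower}). For the backward implications, one upper bound, valid in every semigroup, takes care of everything except the group coordinate of $K$ (Lemma~\ref{lem:prefix}). The group coordinate is then read off by the map $s\mapsto ese$ for a fixed idempotent $e\in K$. We work in $S$ throughout and never compare its commutators with those of a quotient or an ideal.

If $S^m\subseteq K$ and the subgroups of $K$ are $n$-nilpotent with $n\geq1$, we obtain left and right nilpotence class at most $m+n$ and supernilpotence class at most $(m+1)n$ (Lemma~\ref{lem:backward}). The bounds in~\cite[Lemma 3.4]{Ma} are $2m+n$ and $2mn$.

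Several ideas come from earlier work. From~\cite{Ma} we take the insertion of an idempotent between two factors, the use of congruences generated by pairs with a common prefix, and the reduction of supernilpotence to group valued functions of few variables. Lemma~\ref{lem:upper} replaces \cite[Theorem 1.1]{RM:cs} and \cite[Lemma 3.3]{Ma}. Evaluating a long word through its factors of bounded length is a standard device in finite semigroup theory; see~\cite{St}. The proof of Lemma~\ref{lem:group} adapts Higman's method of deleting variables from group words; see~\cite[Chapter 3]{Ne}. Its case $r=1$ is the known fact that $n$-nilpotent groups are $n$-supernilpotent~\cite{AM,SV}.

\section{Term conditions in semigroups and in nilpotent groups} \label{sec:prelims}

The three lemmas of this section do not involve the ideal $K$. The first one allows us to test the term condition with relations that are not congruences.

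\begin{lem} \label{lem:test}
Let $\theta$ be an equivalence relation on a semigroup $S$. If every function in $M(\alpha_1,\dots,\alpha_k)$ satisfies~\eqref{eq:tc} modulo $\theta$, then $[\alpha_1,\dots,\alpha_k]\subseteq\theta$.
\end{lem}

\begin{proof}
Let $\delta$ consist of the pairs $(a,b)$ such that $uav\ \theta\ ubv$ whenever each of $u,v$ is in $S$ or empty. This is a congruence contained in $\theta$. If $f\in M(\alpha_1,\dots,\alpha_k)$ satisfies the premise of~\eqref{eq:tc} modulo $\delta$, then every $ufv$ satisfies the premise, and hence the conclusion, modulo $\theta$. So $f$ satisfies the conclusion modulo $\delta$. Thus $[\alpha_1,\dots,\alpha_k]\leq\delta$.
\end{proof}

Let $\tau_1:=1$. For $r\geq 2$ let $\tau_r$ be the equivalence relation on $S$ generated by
\[ \{ (ua,ub) \st u\in S^{r-1},\ a,b\in S \}. \]
This set is closed under multiplication by elements of $S$ on either side, so $\tau_r$ is a congruence. For $r,s\geq1$ the definition shows:
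\begin{enumerate}
\item[(a)] if $a\ \tau_r\ b$ and $a\neq b$, then $a,b\in S^r$;
\item[(b)] if $a\ \tau_r\ b$ and $u\in S^s$, then $ua\ \tau_{r+s}\ ub$.
\end{enumerate}

\begin{lem} \label{lem:prefix}
Let $S$ be a semigroup, $k\geq2$ and $r_1,\dots,r_k\geq1$. Then
\[ [\tau_{r_1},\dots,\tau_{r_k}]\leq\tau_{r_1+\dots+r_k}. \]
Consequently $[1]^d\leq\tau_{2^d}$ for all $d\in\N$, and $(1]^k$, $[1)^k$, $[1,\dots,1]_k$ are contained in $\tau_k$.
\end{lem}

\begin{proof}
Let $r:=r_1+\dots+r_k$ and let $f=f_1\cdots f_\ell$ be a product of generators of $M(\tau_{r_1},\dots,\tau_{r_k})$. It suffices to find $j\in[k]$ such that modulo $\tau_r$ the function $f$ does not depend on $x_j$. Indeed, for $j=k$ this gives the conclusion of~\eqref{eq:tc} outright, and for $j<k$ the conclusion follows from the premise for the tuple $y$ whose only $0$ is in position $j$.

We may assume that a non-constant $i$-generator occurs among the factors for every $i\in[k]$, since otherwise $f$ does not depend on some $x_i$. For each $i$ mark the first such factor. Let $f_t$ be the last marked factor, say a $j$-generator, and let
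\[ u:=f_1\cdots f_{t-1},\qquad v:=f_t\cdots f_\ell. \]
Then $u$ does not depend on $x_j$. It contains the other $k-1$ marked factors, so its values lie in $S^{r-r_j}$ by~(a). Changing $x_j$ keeps the value of $v$ in its $\tau_{r_j}$-class. By~(b) it keeps the value of $f=uv$ in its $\tau_r$-class, as required.

The last sentence of the lemma follows from $\tau_1=1$ by monotonicity and induction.
\end{proof}

Reversing the multiplication of $S$ changes neither its congruences nor their commutators. So Lemma~\ref{lem:prefix} also holds for the dual congruences $\tau'_r$, which are generated by the pairs $(au,bu)$.

\begin{lem} \label{lem:group}
Let $G$ be an $n$-nilpotent group, $r\geq1$ and $k>rn$. Let $W$ be the group generated by the functions $\{0,1\}^k\to G$ that depend on at most $r$ coordinates. Then every $w\in W$ satisfies~\eqref{eq:tc} modulo equality.
\end{lem}

\begin{proof}
Substituting $0$ for $x_i$ defines an endomorphism $\varepsilon_i$ of $W$, and $\varepsilon_1,\dots,\varepsilon_k$ commute. Assume $w$ satisfies the premise of~\eqref{eq:tc}. Then $h:=\varepsilon_k(w)^{-1}w\in W$ is trivial at every point other than $\one$. Hence $\varepsilon_i(h)$ is trivial for all $i\in[k]$. We have to show that $h$ is trivial. Since $W$ is $n$-nilpotent, it suffices to show that $h\in\gamma_cW$ implies $h\in\gamma_{c+1}W$ for $c\in[n]$.

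The $\varepsilon_i$ induce commuting endomorphisms of the abelian group $V:=\gamma_cW/\gamma_{c+1}W$, which we write additively. Commutators of length $c$ are multilinear modulo $\gamma_{c+1}W$, so $V$ is generated by the cosets of the commutators $[w_1,\dots,w_c]$ of generators of $W$. Such a commutator depends on at most $rc<k$ coordinates and is therefore fixed by some $\varepsilon_i$. Thus
\[ (\mathrm{id}-\varepsilon_1)\cdots(\mathrm{id}-\varepsilon_k)=0 \quad\text{on } V. \]
But each factor on the left fixes the coset of $h$. Hence $h\in\gamma_{c+1}W$.
\end{proof}

\section{Semigroups with a completely simple ideal} \label{sec:main}

From now on $K$ is a completely simple ideal of a semigroup $S$. By Rees's theorem in its normalized form~\cite[Sections 3.3, 3.4]{Ho}, we may assume that $K=I\times G\times\Lambda$ with
\[ (i,g,\lambda)(j,h,\mu)=(i,gP_{\lambda j}h,\mu), \]
where $G$ is a group with identity $e$, $P\in G^{\Lambda\times I}$, and there is $o\in I\cap\Lambda$ with $P_{oi}=P_{\lambda o}=e$ for all $i\in I$, $\lambda\in\Lambda$. We identify $g\in G$ with $(o,g,o)$. The maximal subgroups $\{i\}\times G\times\{\lambda\}$ of $K$ are all isomorphic to $G$. So the conditions on subgroups in Theorem~\ref{thm:main} just say that $G$ is solvable or nilpotent, respectively.

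To a congruence $\alpha$ of $S$ we attach a subset of $S$ and a normal subgroup of $G$,
\[ K_\alpha:=\{s\in S \st s\ \alpha\ b \text{ for some } b\in K\},\qquad G_\alpha:=\{g\in G\st g\ \alpha\ e\}. \]
Thus $K_1=S$, $K_0=K$, $G_1=G$ and $G_0=\{e\}$. We begin with the lower bound that yields the forward implications.

\begin{lem} \label{lem:lower}
Let $\alpha_1,\dots,\alpha_k$ be congruences of $S$ and $\delta:=[\alpha_1,\dots,\alpha_k]$.
\begin{enumerate}
\item \label{it:K} If $s_i\in K_{\alpha_i}$ for all $i\in[k]$, then $s_1\cdots s_k\in K_\delta$.
\item \label{it:G} If $g_i\in G_{\alpha_i}$ for all $i\in[k]$, then $[g_1,\dots,g_k]\in G_\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{it:K} For $a=(i,g,\lambda)$ and $b=(j,h,\mu)$ in $K$, the element $z:=(j,P_{\lambda j}^{-1},\lambda)$ satisfies $az=a$ and $zb=b$. So, given $b_i\in K$ with $s_i\ \alpha_i\ b_i$, we can successively choose $z_1,\dots,z_k\in K$ such that
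\[ z_ib_i=b_i \ \text{ for } i\leq k,\qquad z_is_iz_{i+1}=z_is_i \ \text{ for } i<k. \]
The first equation gives $z_is_i\ \alpha_i\ s_i$. Let $f_i$ be the $i$-generator with value $z_is_i$ for $x_i=0$ and $s_i$ for $x_i=1$, and let $f:=f_1\cdots f_k$. If $x_i=0$, then by the second equation we can set $x_{i+1},\dots,x_k$ to $0$, one after the other, without changing $f(x)$. Hence $f(y,0)=f(y,1)$ for all $y\neq\one$. Now~\eqref{eq:tc} yields
\[ s_1\cdots s_k=f(\one,1)\ \delta\ f(\one,0)=s_1\cdots s_{k-1}z_ks_k\in K. \]

\eqref{it:G} The functions $x\mapsto g_i^{x_i}$ and $x\mapsto g_i^{-x_i}$ are $i$-generators. So $x\mapsto[g_1^{x_1},\dots,g_k^{x_k}]$ is in $M(\alpha_1,\dots,\alpha_k)$. Its value is $e$ for all $x\neq\one$, and~\eqref{eq:tc} yields $e\ \delta\ [g_1,\dots,g_k]$.
\end{proof}

\begin{lem} \label{lem:forward}
Let $d\in\N$.
\begin{enumerate}
\item If $[1]^d=0$, then $S^{2^d}\subseteq K$ and $G$ is $d$-solvable.
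\item If one of $(1]^{d+1}$, $[1)^{d+1}$, $[1,\dots,1]_{d+1}$ is $0$, then $S^{d+1}\subseteq K$ and $G$ is $d$-nilpotent.
\end{enumerate}
\end{lem}

\begin{proof}
By induction on $d$, Lemma~\ref{lem:lower} for $k=2$ gives
\begin{align*}
S^{2^d}&\subseteq K_\delta, & G^{(d)}&\leq G_\delta && \text{for } \delta=[1]^d,\\
S^{d+1}&\subseteq K_\delta, & \gamma_{d+1}G&\leq G_\delta && \text{for } \delta=(1]^{d+1} \text{ and } \delta=[1)^{d+1}.
\end{align*}
The inclusions in the second line hold for $\delta=[1,\dots,1]_{d+1}$ by Lemma~\ref{lem:lower} for $k=d+1$. Now use $K_0=K$ and $G_0=\{e\}$.
\end{proof}

We turn to the backward implications. Since $eSe=eKe=G$, we have a map
\[ \pi\colon S\to G,\ s\mapsto ese. \]
For $b=(i,g,\lambda)\in K$ we have $\pi(b)=g$ and
\begin{equation} \label{eq:pq}
b=p\,\pi(b)\,q,\quad\text{where } p:=(i,e,o),\ q:=(o,e,\lambda).
\end{equation}
Let $u,v\in S$. From $g=ege$ and $ep=qe=e$ we get $\pi(ubv)=\pi(up)\,g\,\pi(qv)$, $\pi(ub)=\pi(up)\,g$ and $\pi(bv)=g\,\pi(qv)$. Hence
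\begin{equation} \label{eq:window}
\pi(ubv)=\pi(ub)\,\pi(b)^{-1}\,\pi(bv)\quad\text{for all } u,v\in S,\ b\in K.
\end{equation}

Write $s\ \eta\ t$ if $s=t$ or if $s,t$ are elements of $K$ with the same $I$-coordinate and the same $\Lambda$-coordinate. Then $\pi$ is injective on each $\eta$-class. For a congruence $\alpha$ and $(s,t)\in\alpha$ we have $\pi(s)\ \alpha\ \pi(t)$, that is, $\pi(s)^{-1}\pi(t)\in G_\alpha$. Therefore
\begin{equation} \label{eq:zero}
\alpha\subseteq\eta \text{ and } G_\alpha=\{e\}\quad\Rightarrow\quad\alpha=0.
\end{equation}

\begin{lem} \label{lem:upper}
Let $\alpha,\beta$ be congruences of $S$ with $\beta\subseteq\eta$. Then $G_{[\alpha,\beta]}$ and $G_{[\beta,\alpha]}$ are contained in $N:=[G_\alpha,G_\beta]$.
\end{lem}

\begin{proof}
Let $f$ be a product of generators of $M(\alpha,\beta)$. The two values of a non-constant $2$-generator $v$ are distinct and $\eta$-related. So $v=p\,\pi(v)\,q$ with constants $p,q$ by~\eqref{eq:pq}, and $\pi(v)$ is a $2$-generator with values in $G$. Substituting this and multiplying the remaining adjacent factors together, we obtain
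\[ f=u_0v_1u_1\cdots v_ru_r \]
with $r\geq0$, $1$-generators $u_j$ and $G$-valued $2$-generators $v_j$. Since $v_j=ev_je$,
\[ \pi(f)=\pi(u_0)\,v_1\,\pi(u_1)\cdots v_r\,\pi(u_r). \]
Every factor on the right has the form
\[ (x_1,x_2)\mapsto c\,a^{x_1}b^{x_2}\quad\text{with } c\in G,\ a\in G_\alpha,\ b\in G_\beta. \]
The normal subgroups $G_\alpha$ and $G_\beta$ commute modulo $N$, so modulo $N$ the functions of this form are closed under multiplication. Hence $\pi(f)$ has this form modulo $N$.

Let $s\ \theta\ t$ mean $\pi(s)N=\pi(t)N$. If $f(0,0)\ \theta\ f(0,1)$, then $b\in N$ and so $f(1,0)\ \theta\ f(1,1)$. If $f(0,0)\ \theta\ f(1,0)$, then $a\in N$ and so $f(0,1)\ \theta\ f(1,1)$. Since $M(\beta,\alpha)$ arises from $M(\alpha,\beta)$ by swapping the two variables, Lemma~\ref{lem:test} shows that both $[\alpha,\beta]$ and $[\beta,\alpha]$ are contained in $\theta$. Finally, $g\in G$ and $g\ \theta\ e$ imply $g\in N$.
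\end{proof}

\begin{lem} \label{lem:backward}
Let $m\geq1$ and $n\in\N$, and assume $S^m\subseteq K$.
\begin{enumerate}
\item \label{it:solv} If $G$ is $n$-solvable, then $S$ is $(\lceil\log_2(m+1)\rceil+n)$-solvable.
\item \label{it:nil} If $G$ is $n$-nilpotent, then $S$ is left and right $(m+n)$-nilpotent and $\max(m,(m+1)n)$-supernilpotent.
\end{enumerate}
\end{lem}

\begin{proof}
If $u=pgq\in K$ as in~\eqref{eq:pq} and $a\in S$, then $ua=p(gqa)$ has the same $I$-coordinate as $u$. So for $r>m$, distinct $\tau_r$-related elements lie in $K$ and have the same $I$-coordinate. With the dual statement we get $\tau_r\cap\tau'_r\subseteq\eta$. By Lemma~\ref{lem:prefix} and its dual,
\begin{equation} \label{eq:eta}
[1]^d,\ (1]^k,\ [1)^k,\ [1,\dots,1]_k\ \subseteq\ \eta\quad\text{whenever } 2^d>m \text{ and } k>m.
\end{equation}

\eqref{it:solv} Let $d:=\lceil\log_2(m+1)\rceil$. By~\eqref{eq:eta}, Lemma~\ref{lem:upper} and induction, $G_{[1]^{d+j}}\leq G^{(j)}$ for all $j\in\N$. Hence $[1]^{d+n}=0$ by~\eqref{eq:zero}.

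\eqref{it:nil} {\bf Left and right nilpotence:} In the same way $G_{(1]^{m+j}}$ and $G_{[1)^{m+j}}$ are contained in $\gamma_jG$ for all $j\geq1$. Hence $(1]^{m+n+1}=[1)^{m+n+1}=0$ by~\eqref{eq:zero}.

{\bf Supernilpotence:} Let $k:=\max(m,(m+1)n)+1$, and let $W$ be as in Lemma~\ref{lem:group} with $r:=m+1$. We claim that $\pi(f)\in W$ for every product $f$ of $\ell$ generators of the $k$-ary $M(1,\dots,1)$, and use induction on $\ell$.

If $\ell\leq m+1$, then $\pi(f)$ depends on at most $m+1$ coordinates. Otherwise $f=ubv$, where $u,v$ are generators and $b$ is a product of $\ell-2\geq m$ generators. The values of $b$ lie in $K$, so~\eqref{eq:window} and the induction hypothesis give
\[ \pi(f)=\pi(ub)\,\pi(b)^{-1}\,\pi(bv)\in W. \]

By Lemma~\ref{lem:group}, every $f\in M(1,\dots,1)$ now satisfies~\eqref{eq:tc} modulo the equivalence relation $\ker\pi$. So $[1,\dots,1]_k\subseteq\eta\cap\ker\pi=0$ by Lemma~\ref{lem:test} and~\eqref{eq:eta}.
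\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The structural conditions are necessary by Lemma~\ref{lem:forward} and sufficient by Lemma~\ref{lem:backward}.
\end{proof}

\end{document}
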